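\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\Rop}{\operatorname{Rop}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title{The ropelength of high-codimensional knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much room a Haefliger knot needs. A smoothly knotted $(4k-1)$-sphere in $\R^{6k}$ with Haefliger invariant $d$ has ropelength comparable to $\log(2+|d|)$. The greatest thickness with which it fits into the unit ball is comparable to $(\log(2+|d|))^{-1/6k}$. This solves, in optimal form, a problem posed by Komendarczyk, Koytcheff and Manin. The efficient knots bound explicit Seifert surfaces whose normal Euler classes record the binary digits of $d$. The logarithmic law also holds for knotted $(4k-1)$-spheres of codimension at least $k+3$, but we show that it fails in codimensions between $3$ and $k$.
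\end{abstract}
\maketitle

\section{Introduction}\label{sect:introduction}
The ropelength of a classical knot is the least amount of rope of unit thickness with which it can be tied. Bounding knot and link invariants by ropelength is a well-developed subject (see, for example, \cite{KMi}), and thickness has also become a standard measure of complexity for embeddings in higher dimensions \cite{FK,GG}.

In higher dimensions there are knots of a quite different kind. Haefliger \cite{H62,H66} discovered that smooth $(4k-1)$-spheres can be knotted in $\R^{6k}$, although the codimension exceeds two, and that they are classified by one integer $\Omega$. This integer has been expressed through Seifert surfaces \cite{BH,Tak}, configuration space integrals \cite{Sak} and projections \cite{GT}.

Recently Komendarczyk, Koytcheff and Manin \cite{KKM} bounded the Milnor invariants of links of spheres in terms of thickness, and found a polynomial and an exponential regime. They proposed, as the next problem, to estimate Haefliger's invariant in terms of thickness. Their Massey products are not directly available here, since the complement of a Haefliger knot is homotopy equivalent to a sphere.

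We solve this problem, and we determine the order of magnitude of the ropelength of every Haefliger knot (precise statements are in \S\ref{sect:main}). A knot of thickness $\tau$ in the unit ball of $\R^{6k}$ satisfies
\[
|\Omega|\le \exp(C\tau^{-6k}).
\]
Conversely, for small $\tau$, every integer of absolute value at most $\exp(c\tau^{-6k})$ is the invariant of such a knot. The sum of $d$ copies of a nontrivial Haefliger knot thus has ropelength of order only $\log d$.

Our construction comes from the paper of Roseman and Takase \cite{RT}. They spin Budney's resolution family \cite{Bud} about a torus and identify the resulting knot by building a Seifert surface. Its normal Euler class takes the value $\pm2$ on two dual cycles, and the invariant comes from the product of these values. Running the two resolutions at higher speeds therefore multiplies the invariant by the product of the speeds. We keep the two twisted cycles, but instead of increasing the speeds we separate the cycles by a chain of handles, each step of which doubles their contribution. Doubling chains of other kinds appear in \cite{FK,KKM}. For the opposite estimate, we convert the same Seifert surface formula into an integral formula that involves only the knot.

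These methods also apply to the other infinite Haefliger groups, where a new phenomenon appears. The logarithmic law persists down to codimension about $k+2$ and breaks down below it.

All manifolds and maps are of class $C^\infty$. We write $c$ and $C$ for positive constants that depend only on the dimensions and may change from line to line. The notation $f\asymp g$ means $cg\le f\le Cg$, and $\|\cdot\|$ is the supremum norm.

\section{Preliminaries}
\subsection{Haefliger's knots}\label{subsect:knots}
For $q\ge3$, let $C^q_l$ be the group of isotopy classes of embeddings $S^l\hookrightarrow\R^{l+q}$ under connected sum.

\begin{thm}[Haefliger \cite{H62,H66}]\label{thm:haefliger}
The abelian group $C^q_l$ is finitely generated. It has rank one if $l=4k-1$ and $q\le 2k+1$, and is finite otherwise. There is an isomorphism $\Omega\co C^{2k+1}_{4k-1}\to\Z$.
\end{thm}

From now on $3\le q\le2k+1$ and $n=4k-1+q$. A \textit{knot} is an embedded $S^{4k-1}$ in $\R^n$. A \textit{Seifert surface} is a compact oriented $4k$-manifold $V\subset\R^n$ bounded by the knot. When $k=1$, one has
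\begin{equation}\label{eq:RT}
\Omega=-\tfrac18\bigl(\sigma(V)-e_V^2[V]\bigr),
\end{equation}
where $\sigma$ is the signature and $e_V$ the normal Euler class; see \cite{BH} and \cite[Theorem 2.1]{RT}.

We will obtain Seifert surfaces from the following standard fact.

\begin{lem}\label{lem:embed}
Let $X$ be a compact handlebody with handles of index at most $b$. Let $\nu$ be a vector bundle of positive rank over $X$ such that $TX\oplus\nu$ is stably trivial. Let $Q$ be a parallelizable manifold of dimension $\dim X+\operatorname{rank}\nu>2b$. Then every map $X\to Q$ is homotopic to an embedding with normal bundle $\nu$.
\end{lem}
\begin{proof}
The bundle $TX\oplus\nu$ is trivial, so Hirsch's theorem \cite{Hir} gives an immersion with normal bundle $\nu$. In general position it is injective on a $b$-dimensional spine, hence on a neighborhood of the spine. Isotope $X$ into this neighborhood.
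\end{proof}

For each $h\ge1$, fix a closed oriented $4h$-manifold $Y^{4h}$ of nonzero signature such that the complement $Y_0^{4h}$ of an open ball is parallelizable and has handles of index at most $2h$. We can take the $K3$ surface for $h=1$, and a capped-off sum of Milnor's plumbings for $h\ge2$ \cite{KM}. By the signature theorem, $p_h[Y^{4h}]\ne0$.

\subsection{Thickness}\label{subsect:thickness}
The \textit{thickness} $\tau(K)$ of a closed submanifold $K\subset\R^n$ is the largest radius of an embedded open normal tube. By Federer \cite[Theorem 4.18]{Fed},
\begin{equation}\label{eq:federer}
\tau(K)=\inf_{x\ne y\in K}\frac{|y-x|^2}{2\operatorname{dist}(y-x,T_xK)}.
\end{equation}

\begin{definition}
For $\kappa\in C^q_{4k-1}$, put
\[
\Rop(\kappa)=\inf\frac{\Vol(K)}{\tau(K)^{4k-1}},\qquad \Th(\kappa)=\sup\tau(K).
\]
The infimum, called the \textit{ropelength}, is over all knots $K$ representing $\kappa$. The supremum is over those that lie in the unit ball.
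\end{definition}

Suppose that $\tau(K)\ge1$, and put $L=\Vol(K)$. The second fundamental form of $K$ is bounded by $1$. Hence the sectional curvature and the derivative of the Gauss map are bounded, and the injectivity radius is at least $c$. On the tube of radius $1/2$, the projection onto $K$ has bounded derivative, and the part of $K$ in any unit ball has volume at most $C$. It follows that $L\ge c$, that $K$ is covered by $CL$ unit balls, and that a connected $K$ has diameter at most $CL$. If $K$ lies in a ball of radius $R$, then $R\ge c$ and $L\le CR^n$.

\subsection{Characteristic forms}\label{subsect:forms}
Let $s_h>0$ be the coefficient of $p_h$ in Hirzebruch's polynomial $L_h$; thus $s_1=1/3$. Write $\bar p=1+\bar p_1+\cdots$ for the normal Pontryagin class. The total $L$-class is multiplicative, so it equals $\exp(-\sum s_h(\log\bar p)_h)$. This gives
\begin{equation}\label{eq:L}
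L_k=-s_k\bar p_k+\frac12\sum_{\substack{i+j=k\\ i,j\ge1}}(s_k+s_is_j)\,\bar p_i\bar p_j+(\text{terms with at least three factors}).
\end{equation}
In codimension $q$ we have $\bar p_h=0$ for $2h>q$. If $q$ is even, we also have $\bar p_{q/2}=e^2$, where $e$ is the normal Euler class. After these substitutions, define a polynomial $\D$ by
\[
L_k=\D\quad(q\le2k),\qquad L_k=\D-s_k\bar p_k\quad(q=2k+1).
\]
Each monomial of $\D$ has at least two factors, all of even degree between $2$ and $4k-2$.

For an oriented submanifold of Euclidean space, we use the same letters for the Chern--Weil forms of the induced connections. They are pulled back by the Gauss map from invariant forms on the oriented Grassmannian. On a compact symmetric space, cohomologous invariant forms are equal. Hence the above identities hold for the forms themselves.

Let $q=2k+1$, and let $\pi$ be the projection of the unit normal bundle. Denote by $\psi$ one half of the Euler form of its vertical tangent bundle. This is a closed $2k$-form, and $4\psi^2$ is cohomologous to $\pi^*\bar p_k$. The same invariance argument gives the identities of forms
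\begin{equation}\label{eq:psi}
\pi_*\psi=1,\qquad\pi_*\psi^2=0,\qquad\pi_*\psi^3=\tfrac14\bar p_k
\end{equation}
(compare \cite{BC}). We also regard $\psi$ as a form on a normal tube with its core removed.

Finally, we need two facts about the $\eta$-invariant of the signature operator.

\begin{thm}\label{thm:eta}
\textup{(a) (Atiyah--Patodi--Singer \cite{APS})} If $V$ is a compact oriented Riemannian $4k$-manifold that is a product near its boundary, then $\sigma(V)=\int_VL_k-\eta(\partial V)$.

\textup{(b) (Cheeger--Gromov \cite{CG})} If $K$ is a closed oriented Riemannian $(4k-1)$-manifold with $|\mathrm{sec}|\le1$ and injectivity radius at least $1$, then $|\eta(K)|\le C\Vol(K)$.
\end{thm}

\section{The main theorems}\label{sect:main}
There is a unique homomorphism
\[
\lambda\co C^q_{4k-1}\to\R
\]
that takes the boundary of any Seifert surface with trivial normal bundle to the signature of that surface (see \S\ref{subsect:formula}). It has finite kernel and discrete image. For $q=2k+1$ it is a nonzero multiple of $\Omega$; for example, $\lambda=-8\Omega$ when $k=1$. Put
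\[
\ell(\kappa)=\log\bigl(2+|\lambda(\kappa)|\bigr).
\]

\begin{thm}\label{thm:main}
For every $k\ge1$ and all $\kappa\in C^{2k+1}_{4k-1}$,
\[
\Rop(\kappa)\asymp\log\bigl(2+|\Omega(\kappa)|\bigr),\qquad
\Th(\kappa)\asymp\bigl(\log(2+|\Omega(\kappa)|)\bigr)^{-1/6k}.
\]
\end{thm}

\begin{thm}\label{thm:high}
For $3\le q\le2k$ and all $\kappa\in C^q_{4k-1}$, we have $\Rop(\kappa)\ge c\,\ell(\kappa)$ and $\Th(\kappa)\le C\ell(\kappa)^{-1/n}$. If $q\ge2\lceil k/2\rceil+2$, then
\[
\Rop(\kappa)\asymp\ell(\kappa),\qquad\Th(\kappa)\asymp\ell(\kappa)^{-1/n}.
\]
\end{thm}

In low codimension these equivalences are false.

\begin{thm}\label{thm:low}
Suppose that $3\le q\le2\lceil k/2\rceil$. Put $r=\lfloor(q-1)/2\rfloor$ and $m=\lceil k/r\rceil$, so that $m\ge3$. Then, for all $\kappa\in C^q_{4k-1}$,
\[
\Rop(\kappa)\ge c\,\ell(\kappa)^{1+1/n},\qquad\Th(\kappa)\le C\ell(\kappa)^{-1/(n-m+2)}.
\]
\end{thm}

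For $k\ge2$, the codimension $q=2\lceil k/2\rceil+1$ lies between the two ranges. We do not know on which side it falls.

\section{An integral formula and the estimates}\label{sect:estimates}
\subsection{The formula}\label{subsect:formula}
Let $K\subset\R^n$ be an oriented knot or a disjoint union of knots. Write each monomial of $\D$ as a product $\omega\wedge\omega'$ of two forms of positive degree. Both are exact on $K$, so we can choose $\beta$ with $d\beta=\omega'$ and form the number
\begin{equation}\label{eq:hopf}
\int_K\omega\wedge\beta.
\end{equation}
By Stokes' theorem, this equals the integral of the monomial with any one of its factors replaced by a primitive. It is therefore independent of $\beta$ and of the splitting. Let $H(K)$ be the sum of these numbers with the coefficients of $\D$.

When $q=2k+1$, we need one more term. Choose a closed $2k$-form $u$ on $\R^n\smallsetminus K$ that has bounded support and equals $\psi$ near $K$. To construct one, let $\rho$ be a cut-off function supported in a tube and equal to $1$ near $K$. The form $d\rho\wedge\psi$ is closed and compactly supported in $\R^n$, so it equals $d\beta_0$ for a compactly supported $\beta_0$. Near $K$ the form $\beta_0$ is closed, and $\beta_0=d\gamma$ there because $H^{2k}(K;\R)=0$. With a narrower cut-off function $\rho'$, take
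\begin{equation}\label{eq:u}
u=\rho\psi-\beta_0+d(\rho'\gamma).
\end{equation}
The support can be kept inside any open ball containing $K$. Near $K$ we have $u^3=0$, since the unit normal bundle has dimension $6k-1$. Put $I(K)=\int u^3$. We will see that this does not depend on $u$.

Now define
\begin{equation}\label{eq:lambda}
\lambda(K)=H(K)-\eta(K)-4s_kI(K).
\end{equation}
Here and below, terms involving $u$, $I$, $\chi$ or $e_V$ are present only when $q=2k+1$. The terms $H-\eta$ are a secondary invariant of the type used by Kreck and Stolz \cite{KS}. The use of the cube of the linking class follows Bo\'echat--Haefliger \cite{BH} and Moriyama \cite{Mor}.

If $\partial V$ is a union of $(4k-1)$-spheres, then classes of even degree between $2$ and $4k-2$ lift uniquely to $H^*(V,\partial V;\R)$. Thus numbers such as $\D[V]$ are defined.

\begin{prop}\label{prop:cobordism}
Let $V\subset[0,1]\times\R^n$ be an oriented cobordism from $K_0$ to $K_1$ that is cylindrical near the ends. There is a class $[\chi]\in H^{2k}(V,\partial V;\R)$ such that
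\[
\lambda(K_1)-\lambda(K_0)=\sigma(V)-\D[V]-3s_k[\chi]^2[V].
\]
\end{prop}
\begin{proof}
Extend the form $\beta$ of \eqref{eq:hopf} from $\partial V$ to $V$. Then $\omega'-d\beta$ represents the relative lift of $[\omega']$, and Stokes' theorem gives
\[
\int_V\D=\D[V]+H(K_1)-H(K_0).
\]
For $q\le2k$, the proposition now follows from Theorem~\ref{thm:eta}(a).

Let $q=2k+1$, and let $u_0,u_1$ be the chosen forms at the two ends. Take a cut-off function $\rho$ in a tube around $V$, so thin that $u_i=\psi$ on its ends. The forms $\rho\psi-u_i$ are compactly supported on $\R^n$ and vanish near $K_i$. Since $H_c^{2k+1}((0,1)\times\R^n;\R)=0$, they extend to a compactly supported primitive $\tilde\beta$ of $d\rho\wedge\psi$ that is cylindrical near the ends.

Near $V$ the form $\tilde\beta$ is closed. Put $\chi=-2\tilde\beta|_V$. Using the radial homotopy of the tube, change $\tilde\beta$ by an exact form, away from the ends, so that it equals $-\frac12\pi^*\chi$ near $V$. Then $u=\rho\psi-\tilde\beta$ is closed, extends $u_0$ and $u_1$, and equals $\psi+\frac12\pi^*\chi$ near $V$. Apply Stokes' theorem to $u^3$ on the exterior of $V$. By \eqref{eq:psi},
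\[
I(K_1)-I(K_0)=\frac14\int_V(\bar p_k+3\chi^2).
\]
Substitute this and the formula for $\int_V\D$ into
\[
\sigma(V)=\int_V(\D-s_k\bar p_k)-\eta(K_1)+\eta(K_0).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:seifert}
Formula \eqref{eq:lambda} defines a nonzero homomorphism $\lambda\co C^q_{4k-1}\to\R$. If $V$ is a Seifert surface of $K$, then
\[
\lambda(K)=\sigma(V)-\D[V]-3s_k\,e_V^2[V],
\]
where $\D$ is evaluated on the sum of the normal bundle of $V$ and a trivial line.
\end{cor}
\begin{proof}
The right-hand side in Proposition~\ref{prop:cobordism} vanishes when $V$ is a sphere with holes. Applied to the trace of an isotopy, this shows that $\lambda$ is an isotopy invariant and is independent of $u$. For knots $K,K'$ in disjoint balls, $\lambda(K\sqcup K')=\lambda(K)+\lambda(K')$, because their forms $u$ can be given disjoint supports. The standard cobordism from $K\sqcup K'$ to $K\,\sharp\,K'$ then proves additivity.

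Place a Seifert surface at level $1/2$ in $[0,1]\times\R^n$, and raise a collar of its boundary to level $1$. This is a cobordism from the empty set to $K$. The downward push-off of the horizontal part slides, in the complement of $V$, to level $0$, where $u=0$. So $u$ is exact on this push-off. On the other hand, $u$ represents $\frac12(\pm e_V+[\chi])$ there. Hence $[\chi]=\mp e_V$, which proves the formula.

By Lemma~\ref{lem:embed}, $Y_0^{4k}$ embeds in $\R^n$ with trivial normal bundle. Its boundary has $\lambda=\sigma(Y^{4k})\neq0$.
\end{proof}

The remaining assertions about $\lambda$ in \S\ref{sect:main} follow from Theorem~\ref{thm:haefliger} and \eqref{eq:RT}. For $q=2k+1$, formulas of this type are due to Takase \cite{Tak}.

\subsection{Primitives}
In the rest of this section, $K$ is a knot with $\tau(K)\ge1$ and volume $L$. The next lemma is a local form of a known estimate; compare the coisoperimetric inequalities of \cite[\S6]{KKM}.

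\begin{lem}\label{lem:primitive}
Let $\omega$ be an exact form on $K$, and let $S\subset K$ be an open set covered by $N$ unit balls. Then $\omega|_S=d\alpha$ for some $\alpha$ with $\|\alpha\|\le e^{CN}\|\omega\|$.
\end{lem}
\begin{proof}
Cover $K$ by convex geodesic balls of a fixed small radius $2\epsilon$, centered at a maximal $\epsilon$-separated set. Each ball meets at most $C$ others, and at most $CN$ of them meet $S$. There is a subordinate partition of unity with bounded derivatives. Every nonempty intersection of balls is convex. Geodesic contraction to one of its points gives an operator $P$ with $dP\theta=\theta$ and $\|P\theta\|\le C\|\theta\|$ for closed forms $\theta$ of positive degree.

Let $g$ be the degree of $\omega$, and let $\delta$ be the \v Cech differential. Put $\omega^0=P\omega$, and $\omega^i=P\delta\omega^{i-1}$ for $0<i<g$. Then $z=\delta\omega^{g-1}$ is a constant cocycle with $\|z\|\le C\|\omega\|$. It is a coboundary because $\omega$ is exact.

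Now retain only the balls that meet $S$. The consistent linear system $\delta y=z$ has at most $CN$ equations, each with $g+1$ nonzero coefficients, all equal to $\pm1$. By Hadamard's inequality, every minor has absolute value at most $e^{CN}$. A nonzero minor has absolute value at least $1$. Cramer's rule, applied to a maximal nonsingular submatrix, gives a solution with $\|y\|\le e^{CN}\|\omega\|$.

Over $S$, let $J$ be the contraction of the \v Cech complex defined by the partition of unity \cite[\S8]{BT}. Put
\[
\alpha^{g-1}=\omega^{g-1}-y,\qquad\alpha^{i-1}=\omega^{i-1}-dJ\alpha^i.
\]
Descending induction gives $\delta\alpha^i=0$ and $d\alpha^i=d\omega^i$. Moreover, $\|dJ\alpha^i\|\le C(\|\alpha^i\|+\|d\omega^i\|)$ and $\|d\omega^i\|\le C\|\omega\|$. Thus $\alpha=\alpha^0$ is the required form.
\end{proof}

\subsection{The estimates}
\begin{prop}\label{prop:exp}
We have $|\lambda(K)|\le e^{CL}$.
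\end{prop}
\begin{proof}
By \S\ref{subsect:thickness} and Theorem~\ref{thm:eta}(b), $|\eta(K)|\le CL$. The characteristic forms are bounded, so Lemma~\ref{lem:primitive} with $S=K$ gives $|H(K)|\le e^{CL}$.

It remains to estimate the form \eqref{eq:u}. Take $\rho$ equal to $1$ up to distance $1/4$ from $K$ and to $0$ beyond distance $1/2$. Take $\rho'$ equal to $1$ up to distance $1/8$ and supported at distance less than $1/4$. Both can have bounded derivatives. The form $\psi$ is bounded at distances between $1/8$ and $1/2$.

The tube lies in a cube of side $CL$. The homotopy operator of the Poincar\'e lemma with compact supports \cite[\S4]{BT}, rescaled to this cube, gives $\|\beta_0\|\le CL$. For $\gamma$, take the radial homotopy operator applied to $\beta_0$, plus the pull-back of a primitive of $\beta_0|_K$. By Lemma~\ref{lem:primitive}, we can arrange $\|\gamma\|\le e^{CL}$. Since
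\[
d(\rho'\gamma)=d\rho'\wedge\gamma+\rho'\beta_0,
\]
we have $|u|\le e^{CL}$ outside the tube of radius $1/8$. Inside that tube $u^3=0$, and outside the cube $u=0$. Hence $|I(K)|\le e^{CL}$.
\end{proof}

When every monomial of $\D$ has many factors, we can do better by using only local primitives. The argument is a quantitative version of the cup-length bound for Lusternik--Schnirelmann category.

\begin{prop}\label{prop:cover}
Suppose that $q\le2k$ and that every monomial of $\D$ has more than $w$ factors. Let $\phi_1,\dots,\phi_w\co K\to[0,1]$ be functions with $\|d\phi_a\|\le C$ such that
\begin{itemize}
\item[(i)] the interiors of the sets $\{\phi_a=1\}$ cover $K$;
\item[(ii)] each $\phi_a$ is supported in a disjoint union of open sets, each of which is covered by $N$ unit balls.
\end{itemize}
Then $|\lambda(K)|\le Le^{CN}$.
\end{prop}
\begin{proof}
Write a monomial as $\omega\wedge\omega_1\cdots\omega_w$, where $\omega$ has positive degree. On each open set in (ii) for $\phi_a$, choose a primitive $\alpha_a$ of $\omega_a$ by Lemma~\ref{lem:primitive}. Put
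\[
\gamma_a=\phi_a\alpha_a,\qquad\omega_a'=\omega_a-d\gamma_a.
\]
These are global forms of norm at most $e^{CN}$. By (i), $\omega_1'\cdots\omega_w'=0$. Therefore
\[
\omega_1\cdots\omega_w=d\Bigl(\sum_{a=1}^w\omega_1'\cdots\omega_{a-1}'\,\gamma_a\,\omega_{a+1}\cdots\omega_w\Bigr).
\]
Using this primitive in \eqref{eq:hopf} gives $|H(K)|\le Le^{CN}$. As before, $|\eta(K)|\le CL$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}
The factors occurring in $\D$ are $\bar p_1,\dots,\bar p_r$ and, for even $q$, the form $e$ of degree $2r+2\le4r$. Thus every monomial has at least $m$ factors. Rescale the given representative so that it has thickness $1$.

Suppose first that $K$ lies in a ball of radius $R$. Let $\varphi\co\R\to[0,1]$ have period $1$, vanish near $\Z$, and equal $1$ at distance at least $1/(4m)$ from $\Z$. For $a=1,\dots,m-1$, put
\[
\phi_a(x)=\prod_{i=1}^{m-2}\varphi\Bigl(x_i-\frac a{m-1}\Bigr).
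\]
At a given point, each of the $m-2$ coordinates prevents at most one $\phi_a$ from being $1$ nearby. This proves (i). Each $\phi_a$ is supported in disjoint sets of the form $(\text{open unit cube})\times\R^{n-m+2}$, so (ii) holds with $N\le CR^{n-m+2}$. Since $L\le CR^n$, Proposition~\ref{prop:cover} gives $\ell(\kappa)\le CR^{n-m+2}$. This is the bound on $\Th$.

For the bound on $\Rop$, let $s=\lceil L^{1/(n+1)}\rceil$. For $t=0,\dots,s-1$, let $G_t$ be the union of all hyperplanes $x_i\in t+s\Z$, where $1\le i\le n$. A unit ball meets the $1$-neighborhood of $G_t$ for at most $C$ values of $t$. Hence, for some $t$, the part of $K$ in this neighborhood is covered by $CL/s$ unit balls.

Choose $\phi_1$ supported in the open $1$-neighborhood of $G_t$ and equal to $1$ on the $1/2$-neighborhood. Choose $\phi_2$ to vanish near $G_t$ and to equal $1$ outside the $1/4$-neighborhood. The components of $\R^n\smallsetminus G_t$ are cubes of side $s$. Thus Proposition~\ref{prop:cover} applies with $w=2$ and
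\[
N\le C\max(L/s,s^n)\le CL^{n/(n+1)}.
\]
It gives $\ell(\kappa)\le CL^{n/(n+1)}$, as required.\qed

\section{A Seifert surface and the proof}\label{sect:seifert}
We now construct the efficient knots. There are two cases, according to the characteristic class that is used.
\begin{itemize}
\item[(E)] $q=2k+1$. Put $a=b=2k$.
\item[(P)] $2\lceil k/2\rceil+2\le q\le2k$. Put $i=\lfloor k/2\rfloor$, $j=\lceil k/2\rceil$, $a=4i$ and $b=4j$.
\end{itemize}
In both cases $a+b=4k$, $a\le b$ and $2b<n$. Case (P) replaces the two Euler twists of \cite{RT} by two Pontryagin twists, as in Milnor's plumbing construction \cite{Mil}.

\subsection{A periodic handlebody}\label{subsect:periodic}
Consider the strip $\R\times D^{4k-1}$, on which $\Z$ acts by translation. All choices in this subsection are made invariantly under this action.

In the boundary of the strip, choose disjoint $a$-disks $\Delta_t$ for $t\in\Z$, and put $A_t=\partial\Delta_t$. Take three small normal $b$-disks of each $A_t$. Join one normal disk of $A_t$ to two normal disks of $A_{t+1}$ by thin bands, to form a $b$-disk $\Delta_t'$. We choose the bands so that they miss all the $\Delta_{t'}$ and the resulting disks $\Delta_t'$ are pairwise disjoint. We orient the pieces so that $B_t=\partial\Delta_t'$ satisfies
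\begin{equation}\label{eq:lk}
\lk(A_t,B_t)=1,\qquad\lk(A_{t+1},B_t)=-2.
\end{equation}
The sphere $B_t$ meets $\Delta_t$ once, meets $\Delta_{t+1}$ twice, and misses the other $\Delta_{t'}$.

Frame each $A_t$ and $B_t$ by means of its disk, and replace it by two close parallel copies, denoted by $A_t^0,A_t^1$ and $B_t^0,B_t^1$. The copies with superscript $1$ will carry the twists.

In case (P), we tie a framed knot into these copies. For $h\in\{i,j\}$, embed $Y_0^{4h}$ in $S^{4k-1}$ with trivial normal bundle, by Lemma~\ref{lem:embed}. Its boundary is a framed $(4h-1)$-sphere. In the trace of surgery on this sphere, $Y_0^{4h}$ and the core of the handle form a copy of $Y^{4h}$ with trivial normal bundle. So the trace, which is homotopy equivalent to $S^{4h}$, has $p_h\ne0$. If $a=b$, its generator has self-intersection zero.

Since $q-1\ge2h+1$, the map $\pi_{4h}BSO(q-1)\to\pi_{4h}BSO$ has finite cokernel. Replace the framed knot by a connected sum of copies of itself, so that the stable normal bundle of its trace reduces to rank $q-1$. Let $\mu_h\neq0$ be the value of $\bar p_h$ on the generator. Tie the knot for $i$ locally into each $A_t^1$, and the knot for $j$ into each $B_t^1$.

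In either case, let $V_\infty$ be the strip with handles attached along all four families of spheres. The quotient $V_\infty/\Z$ is a compact handlebody with handles of index at most $b$. It is homotopy equivalent to the wedge of a circle and four spheres. Define a bundle $\nu$ of rank $q-1$ on it as follows. It is trivial on the circle and on the two spheres with superscript $0$. On the two spheres with superscript $1$, it is $TS^{2k}$ in case (E), and the above reduction of the stable normal bundle in case (P).

The sum of $\nu$ and the tangent bundle is stably trivial. Lemma~\ref{lem:embed} embeds $V_\infty/\Z$ in $(\R/\Z)\times\R^{n-1}$ with normal bundle $\nu$, inducing the natural isomorphism of fundamental groups. Lifting, we obtain a translation-invariant embedding
\[
V_\infty\subset\R\times D\subset\R^n,
\]
where $D$ is a round $(n-1)$-disk. This embedding is fixed from now on.

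\subsection{A Seifert surface}\label{subsect:surface}
Given an integer $d\ge0$, write
\[
d=\sum_{t=1}^N2^{N-t}x_t,\qquad x_t\in\{0,1\},\qquad 1\le N\le C\log(2+d).
\]
Let $V_d\subset V_\infty$ consist of the handles attached along
\[
A_1^{x_1},\dots,A_N^{x_N},\qquad B_1^0,\dots,B_{N-1}^0,\ B_N^1,
\]
together with a segment of the strip that contains their attaching regions. The segment has integer endpoints and length $N+C$. Corners are rounded in a fixed way, separately for each of the four kinds of handles and for the two ends of the segment.

\begin{lem}\label{lem:sphere}
The boundary of $V_d$ is a homotopy sphere. In case (E) it is diffeomorphic to $S^{4k-1}$.
\end{lem}
\begin{proof}
In case (E), the chosen spheres $A_t^{x_t}$ form a trivially framed unlink. Without changing the boundary, we may replace their handles by trivial $(b-1)$-handles, whose belt spheres are the capped-off disks $\Delta_t$. The first belt sphere is met once by $B_1$ and by no other attaching sphere. So these two handles can be attached last, and they cancel. Repeating this for $t=2,\dots,N$ leaves a ball.

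In case (P) we have $a,b\ge4$, so the boundary is simply connected. By \eqref{eq:lk}, the intersection pairing of $V_d$ is unimodular. Hence the boundary is a homology sphere.
\end{proof}

\subsection{The normal classes}\label{subsect:classes}
The manifold $V_d$ is homotopy equivalent to a wedge of spheres. Let $\mathbf a_t$ and $\mathbf b_t$, for $1\le t\le N$, be the homology classes given by the handles. With a suitable orientation, the only nonzero intersection numbers are
\[
\mathbf a_t\cdot\mathbf b_t=1,\qquad\mathbf a_{t+1}\cdot\mathbf b_t=-2.
\]
In particular, $\sigma(V_d)=0$.

Let $\xi\in H^a(V_d)$ take the value $x_t$ on $\mathbf a_t$. Let $\xi'\in H^b(V_d)$ take the value $1$ on $\mathbf b_N$ and $0$ on the other $\mathbf b_t$. When $a=b$, we also require that $\xi$ vanish on all $\mathbf b_t$ and $\xi'$ on all $\mathbf a_t$.

The Poincar\'e dual of $\xi$ is $\sum y_t\mathbf b_t$, where $y_t-2y_{t-1}=x_t$ and $y_0=0$. Thus $y_N=d$, and
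\begin{equation}\label{eq:d}
\xi\xi'[V_d]=d.
\end{equation}
When $a=b$, we also have $\xi^2[V_d]=\xi'^2[V_d]=0$, since the duals of $\xi$ and $\xi'$ lie in the isotropic spans of the $\mathbf b_t$ and of the $\mathbf a_t$ respectively.

In case (E), the normal bundle is stably trivial and has Euler class $2\xi+2\xi'$. Put $K_d=\partial V_d$. By Corollary~\ref{cor:seifert} and \eqref{eq:d},
\[
\lambda(K_d)=-3s_k(2\xi+2\xi')^2[V_d]=-24s_kd.
\]
For $k=1$ this says that $\Omega(K_d)=d$.

In case (P), we have $\bar p=1+\mu_i\xi+\mu_j\xi'$ on $V_d$. Monomials of $\D$ that contain $e$ vanish, because the bundle in Corollary~\ref{cor:seifert} has a nowhere zero section. Monomials with three or more factors vanish, because $V_d$ has the cohomology ring of a wedge of spheres. So \eqref{eq:L} and \eqref{eq:d} give
\[
\D[V_d]=(s_k+s_is_j)\mu_i\mu_j\,d,
\]
whether or not $i=j$. The coefficient of $d$ is nonzero.

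Let $\theta$ be the order of the finite group of homotopy $(4k-1)$-spheres \cite{KM}. Repeat the pattern of handles of $V_d$ a total of $\theta$ times along one segment of the strip, with fixed gaps between the repetitions. The result is the boundary connected sum of $\theta$ copies of $V_d$. Its boundary $K_d$ is a standard sphere, and $\lambda(K_d)=-\theta\D[V_d]$. We have proved the following.

\begin{prop}\label{prop:value}
In both cases, $\lambda(K_d)=\lambda_0d$ for a constant $\lambda_0\ne0$.
\end{prop}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:high}}\label{subsect:proof}
Proposition~\ref{prop:exp} and the inequality $L\ge c$ give $\Rop(\kappa)\ge c\,\ell(\kappa)$. If a representative of thickness $\tau$ lies in the unit ball, then after rescaling it to thickness $1$ we have $L\le C\tau^{-n}$. This gives $\Th(\kappa)\le C\ell(\kappa)^{-1/n}$. It remains to prove the opposite inequalities in cases (E) and (P).

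Reversing the orientation of $K_d$ changes the sign of $\lambda$, by Corollary~\ref{cor:seifert}. Given $\kappa$, choose $d\ge0$, an orientation and a parametrization of $K_d$ so that
\[
|\lambda(\kappa)-\lambda(K_d)|\le|\lambda_0|.
\]
Then $\kappa-[K_d]$ belongs to a fixed finite subset of $C^q_{4k-1}$. For each element of this subset and each orientation, fix a way of tying it into the left end of the segment, inside a small ball. We obtain a representative $K$ of $\kappa$ in a cylinder $[0,T]\times D$ with $T\le C\ell(\kappa)$, after a translation and a fixed enlargement of $D$.

Only boundedly many handles of $V_\infty$ meet a slab of width three with integer endpoints. Hence, as $\kappa$ and the slab vary, the part of $K$ in the slab is a translate of one of finitely many compact pieces of smooth submanifolds. Consequently $\Vol(K)\le CT$. For the same reason, the quotient in \eqref{eq:federer} is bounded below when $|y-x|\le1$. When $|y-x|\ge1$, it is at least $1/2$. Thus $\tau(K)\ge c$, and $\Rop(\kappa)\le C\ell(\kappa)$.

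Finally, we fold the cylinder. Fix an integer $w$ much larger than the radius of $D$. Fix finitely many embeddings of $[0,w]\times D$ into a cube of side $w$: a straight one, and an elbow for each transverse coordinate direction. Each is an isometry near its two ends, takes the ends to disks centered in two faces, and otherwise lies in the interior of the cube.

Follow a path that visits each cube once in a cubical array of side at most $CT^{1/n}$. Concatenating straight pieces and elbows along this path gives an orientation-preserving embedding of $[0,T]\times D$. It is isotopic to the inclusion, so it preserves the knot type. Up to rigid motions, the image of $K$ again has only finitely many local configurations, so its thickness is at least $c$. It lies in a ball of radius $CT^{1/n}$, and rescaling gives
\[
\Th(\kappa)\ge c\,\ell(\kappa)^{-1/n}.
\]
For $q=2k+1$ we have $n=6k$ and $\ell(\kappa)\asymp\log(2+|\Omega(\kappa)|)$. Both theorems follow.\qed

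\section{Remarks}\label{sect:remarks}
Since $\lambda$ has finite kernel and discrete image, our results also count knots.

\begin{remark}
Let $\mathcal N(\tau)$ be the number of knot types that fit into the unit ball with thickness at least $\tau$. In cases (E) and (P), $\log\mathcal N(\tau)\asymp\tau^{-n}$ for small $\tau$. In the range of Theorem~\ref{thm:low}, $\log\mathcal N(\tau)\le C\tau^{-(n-m+2)}$.
\end{remark}

\begin{remark}
Adding ambient dimensions can shorten a knot by an unbounded factor while leaving it knotted. The inclusion $\R^n\subset\R^{n+1}$ preserves $\lambda$ for $q\le2k$, since it does so on $\partial Y_0^{4k}$. Take $\kappa\in C^3_{11}$ of infinite order. For large $d$, the knot $d\kappa$ has ropelength at least $c(\log d)^{15/14}$ in $\R^{14}$. In $\R^{17}$ it is still knotted, but its ropelength is of order $\log d$.
\end{remark}

\begin{remark}
We do not claim that the exponents in Theorem~\ref{thm:low} are optimal. In the undecided codimension $q=2j+1$, with $j=\lceil k/2\rceil$ and $k\ge2$, the polynomial $\D$ contains a quadratic term, so Proposition~\ref{prop:cover} gives no improvement. The construction of \S\ref{sect:seifert} does not apply either. A Seifert surface then has a normal bundle of rank $2j$, whose class $\bar p_j$ is the square of its Euler class and so vanishes on every sphere.
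\end{remark}

\end{document}
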